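\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The Calabi flow from rough data, by blow-up]{Starting the Calabi flow from rough data:\\ a proof by blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of He and Zeng: the Calabi flow starts, and is smooth for positive time, from every $L^\infty$ K\"ahler metric within a dimensional distance of a smooth one, and hence from every continuous K\"ahler metric. All of their estimates at $t=0$ are recovered. An interior $L^2$ estimate and one blow-up argument replace the biharmonic heat kernel on the manifold, the weighted Schauder theory and the fixed point construction.
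\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi \cite{Ca} proposed to single out metrics in a K\"ahler class by minimizing the $L^2$ norm of the curvature. To find such metrics on a closed connected K\"ahler manifold $(M,\omega)$, he deformed the K\"ahler potential by
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=R_\varphi-\underline R .
\end{equation}
Here $R_\varphi$ is the scalar curvature of $\omega_\varphi=\omega+\sqrt{-1}\dd\varphi$, and its average $\underline R$ depends only on the class. This fourth order flow runs for a short time from any smooth K\"ahler potential, and one may ask how much of that smoothness is needed. Chen and He \cite{CH} started the flow from $C^{3,\alpha}$ potentials, and He \cite{He} from potentials that are $C^{2,\alpha}$-close to a smooth one. Chen conjectured that $C^{1,1}$ K\"ahler potentials suffice; see \cite{He,HZ}. He and Zeng \cite{HZ} confirmed this for bounded metrics near a smooth metric. Our purpose is to give a simpler proof of their theorem, in the following form. Throughout, $\|\cdot\|$ is the (essential) supremum norm on $M$, and norms and covariant derivatives are those of $\omega$.

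\begin{thm}[He--Zeng]\label{main}
There are constants $\delta=\delta(n)>0$ and $C_{k,l}=C(n,k,l)$ with the following property. For each closed K\"ahler manifold $(M,\omega)$ of complex dimension $n$ there is $T=T(\omega)>0$ such that, whenever
\[
\dd u_0\in L^\infty(M)\quad\text{and}\quad(1-\delta)\omega<\omega_{u_0}<(1+\delta)\omega,
\]
equation \eqref{flow} has a solution $\varphi\in C^\infty(M\times(0,T])$ satisfying:
\begin{enumerate}
\item[i)] $\varphi(t)\to u_0$ in $C^{1,\gamma}(M)$ as $t\to0^+$, for every $\gamma\in(0,1)$.
\item[ii)] For all $k,l\ge0$,
\[
\limsup_{t\to0^+}\,t^{\frac k4+l}\|\partial_t^l\nabla^k\dd\varphi(t)\|\le C_{k,l}\|\dd u_0\|.
\]
\item[iii)] If $\dd u_0$ is continuous, then $\|\dd\varphi(t)-\dd u_0\|\to0$ as $t\to0^+$, and the limit in ii) is zero whenever $k+l>0$.
\item[iv)] Every smooth solution on $M\times(0,T')$ that converges uniformly to $u_0$ as $t\to0^+$ agrees with $\varphi$ where both are defined.
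\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{HZ} the existence time is allowed to depend on $u_0$; here it depends on $\omega$ alone. Our dimensional constants come from a compactness argument and are not explicit. We make no claim about Chen's conjecture for bounded metrics far from every smooth one.
\end{rmk}

Since $\delta$ does not depend on $\omega$, the background can be moved close to any continuous K\"ahler metric. This gives the second result of \cite{HZ}.

\begin{thm}[He--Zeng]\label{cont}
If $\dd u_0$ is continuous and $\omega_{u_0}>0$, then \eqref{flow} has a smooth solution on $M\times(0,T]$, for some $T=T(\omega,u_0)>0$, that satisfies i), iii) and iv).
\end{thm}

The proof in \cite{HZ} builds the biharmonic heat kernel of $M$ by the parametrix method and derives Schauder estimates in time-weighted H\"older spaces. It then makes the constants dimensional by means of harmonic coordinates, and finds the solution as a fixed point. Related schemes on Euclidean space appear in Koch--Lamm \cite{KL} and Chen--Hu--Nguyen \cite{CHN}.

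We instead prove an a priori estimate for smooth solutions. Suppose that the scale-invariant size of $\dd\varphi$, while still small, grows far beyond its initial value in an arbitrarily short time. Rescale, and divide by that size. The limit is a nonzero bounded solution of the biharmonic heat equation on $\bC^n$. On the other hand, the metric moves with velocity $\sqrt{-1}\dd R_\varphi$, and the scale-invariant bound $R_\varphi=O(t^{-1/2})$ is integrable in time. So the limit has zero initial value, which is impossible. The manifold is allowed to vary along the sequence, and this makes the constants dimensional at no cost.

The techniques have well-known precedents. Proving estimates by blowing up to a constant coefficient equation follows L.~Simon \cite{LS}; compare White \cite{Wh} for mean curvature flow, and Li--Wang--Zheng \cite{LWZ} for blow-up arguments along the Calabi flow. Approximating rough data and estimating the smooth flows is the strategy of M.~Simon \cite{MS} for the Ricci flow of $C^0$ metrics. Localized energy estimates for fourth order flows are used in \cite{KS,SW}. The time weights are those of \cite{KL,HZ}. The change of background for continuous data, and the deduction of uniqueness from distance contraction, are taken from \cite{HZ}. No result of \cite{HZ} is used.

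Section \ref{s2} fixes coordinates and states the two results on smooth Calabi flows that we quote. Section \ref{s3} contains two lemmas on $\bC^n$. The blow-up argument is in Section \ref{s4}, and Section \ref{s5} completes the proofs of the theorems.

\section{Preliminaries}\label{s2}

\subsection{Notations}
We write $h=\sqrt{-1}\dd\varphi$. Norms are normalized so that, for a real $(1,1)$-form $\alpha$, $|\alpha|^2$ is the sum of the squares of its eigenvalues. On $\bC^n$ we use the flat metric and identify $(1,1)$-forms with their coefficient matrices. There $D$ is the ordinary spatial derivative, $\Delta=\sum_i\partial_i\partial_{\bar i}$, and $B_L=\{|z|<L\}$. For $\alpha$ on $M$ and $H$ on $\bC^n$, define the pointwise quantities
\[
|\alpha|_{k,r}=\sum_{j=0}^kr^j|\nabla^j\alpha|,\qquad |H|_k=\sum_{j=0}^k|D^jH|.
\]
Constants called $C$ never depend on $(M,\omega)$, while those called $K$ may. We fix $m=2n+7$.

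\subsection{Rescaled holomorphic coordinates}
Translate the charts of a finite atlas and apply linear maps. This gives $\rho=\rho(\omega)\in(0,1]$ and, at each $p\in M$, holomorphic coordinates $w\in B_\rho$ centered at $p$ in which the matrix $g$ of $\omega$ has these properties: $g(0)=I$, $\frac12I\le g\le2I$, and each derivative of $g$ is bounded independently of $p$. If a $(1,1)$-form has matrix $\alpha(w)$, put $\alpha^r(z)=\alpha(rz)$. This is the matrix of $r^{-2}\alpha$ in the coordinates $z=w/r$.

\begin{lem}\label{chart}
For $k\ge0$ and $L\ge1$ there is $K=K(\omega,k,L)$ such that, for all $p\in M$, $r\le\rho/L$ and $j\le k$, we have on $B_L$
\[
|g^r-I|_j\le Kr,\qquad (1+Kr)^{-1}|\alpha|_{j,r}\le|\alpha^r|_j\le(1+Kr)|\alpha|_{j,r},
\]
where $|\alpha|_{j,r}$ is evaluated at $w=rz$.
\end{lem}

\begin{proof}
The first bound follows from $g(0)=I$ and the chain rule. It shows that the norms defined by $g^r$ and by $I$ differ by a factor $1+O(r)$. The difference $\nabla^j\alpha-D_w^j\alpha$ is a combination, with bounded coefficients, of derivatives of $\alpha$ of order less than $j$, which may be taken all ordinary or all covariant. After multiplication by $r^j$, each of these terms has a spare factor $r$.
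\end{proof}

\subsection{The equation in local coordinates}
Let $G=I+H$ be a K\"ahler metric on a domain in $\bC^n$, with $|H|\le\frac12$. Denote by $P_q$ any finite sum of contractions
\[
b(H)*D^{j_1}H*\dots*D^{j_e}H,\qquad e\ge2,\quad j_1,\dots,j_e\ge1,\quad j_1+\dots+j_e=q,
\]
where the $b$ are universal smooth functions. The scalar curvature of $G$ is
\begin{equation}\label{scal}
R(H)=-G^{i\bar j}\partial_i\partial_{\bar j}\log\det G=-G^{i\bar j}G^{k\bar l}\partial_i\partial_{\bar j}H_{k\bar l}+P_2 .
\end{equation}
We call a smooth family $H(z,s)$ of this kind a \emph{local solution} if
\begin{equation}\label{div}
\partial_sH_{a\bar b}=\partial_a\partial_{\bar b}R(H).
\end{equation}
This equation is invariant under $(z,s)\mapsto(rz,r^4s)$. So if $\varphi$ solves \eqref{flow}, then for each $p\in M$ and $r>0$
\begin{equation}\label{resc}
H(\cdot,s)=(g^r-I)+h(r^4s)^r
\end{equation}
is a local solution wherever $|H|\le\frac12$.

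The K\"ahler condition gives $\partial_a\partial_{\bar b}H_{k\bar l}=\partial_k\partial_{\bar l}H_{a\bar b}$. Insert \eqref{scal} into \eqref{div} and differentiate. For every multi-index $\beta$, including $\beta=0$, we get
\begin{equation}\label{nondiv}
(\partial_s+\Delta^2)D^\beta H=E\,D^\beta H+P_{|\beta|+4},\qquad
E:=\Delta^2-G^{i\bar j}G^{k\bar l}\partial_i\partial_{\bar j}\partial_k\partial_{\bar l}.
\end{equation}
The coefficients of $E$ are bounded by $C(n)|H|$.

\subsection{Two facts about smooth flows}
Besides Sobolev embedding and the standard estimates for the Laplacian, we quote only the following results. The first is classical; see \cite{CH}, or apply \cite[Theorem 1.1]{MM} after cutting off the coefficients away from the initial metric.

\begin{prop}\label{smooth}
For each smooth K\"ahler potential $u$ there is $\tau>0$ such that \eqref{flow} has a unique smooth solution on $M\times[0,\tau]$ with $\varphi(0)=u$.
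\end{prop}

The second is needed only for iv). Let $d$ be the Mabuchi distance on smooth K\"ahler potentials, that is, the infimum of $\int_0^1(\int_M\dot u_\sigma^2\,\omega_{u_\sigma}^n)^{1/2}d\sigma$ over smooth paths with given endpoints.

\begin{prop}\label{contr}
The function $d$ is a metric. If $\varphi,\psi$ are smooth solutions of \eqref{flow} on $M\times[a,b]$, then $d(\varphi(b),\psi(b))\le d(\varphi(a),\psi(a))$.
\end{prop}

The first assertion is due to Chen \cite{Ch}. The second is due to Calabi and Chen \cite[Theorem 1.5]{CC}, under a convexity hypothesis on the K-energy. For the unconditional form, see \cite[Theorem 2.12 and Proposition 6.1]{BDL}, which builds on Streets \cite{St}: the weak Calabi flow contracts $d$, and it agrees with the smooth flow for as long as the latter exists.

\section{Two lemmas on Euclidean space}\label{s3}

\subsection{Interior estimates}
A \emph{cylinder} is a set $Q=B_L\times(\sigma,1]$ with $0<\sigma<1$. The cylinder $Q'=B_{L'}\times(\sigma',1]$ is \emph{smaller} if $L'<L$ and $\sigma'>\sigma$.

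\begin{lem}\label{interior}
There is $\eta_0=\eta_0(n)\in(0,\frac12]$ such that, if a local solution satisfies $|H|_m\le\eta\le\eta_0$ on $Q$, then on each smaller cylinder $Q'$
\[
|\partial_s^lH|_k\le C(n,k,l,Q,Q')\,\eta\qquad\text{for all }k,l\ge0 .
\]
\end{lem}

\begin{proof}
Let $V$ be smooth with compact support in $Q$; it need not vanish at $s=1$. Expanding the square and integrating the cross term by parts gives, for $\sigma<\tau\le1$,
\[
\int_\sigma^\tau\|(\partial_s+\Delta^2)V\|_{L^2}^2\,ds=\int_\sigma^\tau\big(\|\partial_sV\|_{L^2}^2+\|\Delta^2V\|_{L^2}^2\big)ds+\|\Delta V(\tau)\|_{L^2}^2 .
\]
By Plancherel's theorem, $\Delta^2V$ and $\Delta V$ control $D^4V$ and $D^2V$ in $L^2$. Also $|EV|\le C(n)\eta_0|D^4V|$. For a small dimensional $\eta_0$ this term can be absorbed, and so
\begin{equation}\label{energy}
\|D^4V\|_{L^2(Q)}+\sup_\tau\|D^2V(\tau)\|_{L^2}\le C(n)\|(\partial_s+\Delta^2-E)V\|_{L^2(Q)} .
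\end{equation}

We show by induction on $q\ge m$ that on every smaller cylinder $Q'$
\begin{equation}\label{ind}
\big\||H|_q\big\|_{L^2(Q')}+\sup_{\sigma'<s\le1}\big\||H(s)|_{q-2}\big\|_{L^2(B_{L'})}\le C\eta,
\end{equation}
with $C=C(n,q,Q,Q')$. By Sobolev embedding in real dimension $2n$, \eqref{ind} implies
\begin{equation}\label{sup}
\sup_{Q'}|H|_{q-n-3}\le C\eta .
\end{equation}
The case $q=m$ follows from the hypothesis. Assume \eqref{ind} for $q$. Take a cutoff $\zeta$ with compact support in $Q$ and equal to $1$ on $Q'$, and let $V=\zeta D^\beta H$ with $|\beta|=q-3$. By \eqref{nondiv},
\[
(\partial_s+\Delta^2-E)V=\zeta P_{q+1}+[\partial_s+\Delta^2-E,\,\zeta]\,D^\beta H .
\]
The commutator is a spatial operator of order three with bounded coefficients. In each term of $P_{q+1}$, every factor has order at most $q$, and all but one have order at most $(q+1)/2$. Since $q\ge2n+7$, we have $(q+1)/2\le q-n-3$, so \eqref{sup} bounds those factors on the support of $\zeta$. Thus the right side is at most $C|H|_q$ on that support, and its $L^2$ norm is at most $C\eta$. Now \eqref{energy} gives \eqref{ind} for $q+1$.

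Hence \eqref{sup} holds for all $q$. Time derivatives are converted into space derivatives by \eqref{nondiv}, and every resulting term contains a derivative of $H$ as a factor.
\end{proof}

\subsection{The biharmonic heat equation with zero initial value}

\begin{lem}\label{zero}
Let $U$ be a smooth solution of $(\partial_s+\Delta^2)U=0$ on $\bC^n\times(0,1]$, with $|U|_4$ bounded on $\bC^n\times[\sigma,1]$ for each $\sigma>0$. Suppose that for some constant $C$
\begin{equation}\label{trace}
\Big|\int U(s)\,\psi\Big|\le C\sqrt s\,\|D^2\psi\|_{L^1}\qquad\text{for all }\psi\in C_c^\infty(\bC^n),\ 0<s\le1 .
\end{equation}
Then $U(\cdot,1)=0$.
\end{lem}

\begin{proof}
Each $U(s)$ is bounded, so \eqref{trace} extends to Schwartz functions. Given such a function $\psi$, define $\psi_s$ for $0\le s\le1$ by $\widehat{\psi_s}(\xi)=e^{-(1-s)|\xi|^4/16}\widehat\psi(\xi)$. This is a smooth path in the Schwartz space, with $\partial_s\psi_s=\Delta^2\psi_s$ and $\psi_1=\psi$. Integration by parts shows that $\int U(s)\psi_s$ is constant on $(0,1]$. By \eqref{trace} it tends to $0$ as $s\to0$. Therefore $\int U(1)\psi=0$.
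\end{proof}

\section{Uniform estimates for smooth initial data}\label{s4}

The main estimate is the following.

\begin{thm}\label{uniform}
There are constants $\eps_0=\eps_0(n)\in(0,\frac12]$ and $C_{k,l}=C(n,k,l)$ with the following property. For each $(M,\omega)$ and $0<\eps\le\eps_0$ there is $T(\omega,\eps)\in(0,1]$ such that the flow from any smooth $u$ with $\|\dd u\|\le\eps$ exists on $[0,T(\omega,\eps)]$, and there it satisfies $\|h\|\le\frac12$ and
\begin{equation}\label{est}
t^{\frac k4+l}\|\partial_t^l\nabla^kh(t)\|\le C_{k,l}\,\eps+K(\omega,k,l)\,t^{\frac14}\qquad\text{for all }k,l\ge0 .
\end{equation}
\end{thm}

For a smooth solution of \eqref{flow}, set
\[
N(t)=\max_M\sum_{j=0}^mt^{\frac j4}|\nabla^jh(t)| .
\]
This function is continuous, and $N(0)=\|h(0)\|$. We first record what a bound on $N$ says after rescaling. Let $\eps\le\eta\le1$, and suppose that $N\le\eta$ on $[0,t]$. Suppose also that $r=t^{1/4}$ satisfies
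\begin{equation}\label{small}
rL\le\rho,\qquad K(\omega,m,L)\,r\le\eps,
\end{equation}
with $K$ from Lemma \ref{chart}. We have $|h(st)|_{j,r}\le s^{-j/4}N(st)$ for $0<s\le1$ and $j\le m$. So, by Lemma \ref{chart}, the rescaling \eqref{resc} at any point satisfies
\begin{equation}\label{Hb}
|H|_j\le\eps+2\eta s^{-\frac j4}\le3\eta s^{-\frac j4}\qquad\text{on }B_L\times(0,1],\quad j\le m .
\end{equation}

\begin{lem}\label{blow}
The following holds for every sufficiently large $A$, where ``large'' depends only on $n$. For each $(M,\omega)$ and $0<\eps\le A^{-2}$ there is $T>0$ such that every smooth solution on $M\times[0,\tau]$ with $\tau\le T$ and $\|h(0)\|\le\eps$ satisfies $N<A\eps$ on $[0,\tau]$.
\end{lem}

We deduce the theorem before proving the lemma.

\begin{proof}[Proof of Theorem \ref{uniform}]
Fix $A$ as in Lemma \ref{blow} with $3\cdot2^{m/4}/A\le\eta_0$, and put $\eps_0=A^{-2}$. Decrease the time $T$ of that lemma so that \eqref{small} holds with $L=1$ for all $t\le T$. As long as the flow exists and $t\le T$, we have $\|h\|\le N<A\eps\le\frac12$.

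Fix such a time $t>0$ and a point $p$, and rescale with $r=t^{1/4}$. By \eqref{Hb}, $|H|_m\le3\cdot2^{m/4}A\eps\le\eta_0$ on $B_1\times(\frac12,1]$. Lemma \ref{interior} gives $|\partial_s^lH|_k(0,1)\le C_{k,l}\,\eps$. At $s=1$, the matrix $\partial_s^lH$ equals $t^l(\partial_t^lh)^r$, with the extra term $g^r-I$ when $l=0$. Lemma \ref{chart} therefore yields
\[
t^l|\partial_t^lh|_{k,r}(p,t)\le(1+Kr)(C_{k,l}\,\eps+Kr),
\]
which implies \eqref{est}.

Suppose the maximal existence time $T_*$ were at most $T$. On $[T_*/2,T_*)$ we have $\omega_\varphi\ge\frac12\omega$, and all derivatives of $h$ are bounded. Hence all derivatives of $\partial_t\varphi=R_\varphi-\underline R$ are bounded too. Then $\varphi$ extends smoothly to $T_*$, and beyond it by Proposition \ref{smooth}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{blow}]
Suppose the lemma fails. Then there are $A_\nu\to\infty$, manifolds $(M_\nu,\omega_\nu)$ of dimension $n$, and $0<\eps_\nu\le A_\nu^{-2}$ for which no $T$ works. Put $\eta_\nu=A_\nu\eps_\nu$, so that $\eta_\nu\to0$ and $\eps_\nu/\eta_\nu\to0$.

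For each large $\nu$ there is a solution with $\|h(0)\|\le\eps_\nu$ for which $N$ first reaches $\eta_\nu$ at a time $t_\nu>0$, and $t_\nu$ can be taken as small as we like. Take it so small that $r_\nu=t_\nu^{1/4}$ satisfies \eqref{small} for $\omega_\nu$, with $L=\nu$ and $\eps=\eps_\nu$. Let $H_\nu$ be the rescaling \eqref{resc}, with $r=r_\nu$, at a point where the maximum defining $N(t_\nu)$ is attained. Put $U_\nu=H_\nu/\eta_\nu$ on $B_\nu\times[0,1]$. By \eqref{Hb} and Lemma \ref{chart}, for large $\nu$,
\begin{equation}\label{three}
|U_\nu|_j\le3s^{-\frac j4}\ \ (j\le m),\qquad
|U_\nu(\cdot,0)|\le\frac{3\eps_\nu}{\eta_\nu},\qquad
|U_\nu|_m(0,1)\ge\frac12-\frac{\eps_\nu}{\eta_\nu}.
\end{equation}

On any fixed cylinder $B_L\times(\sigma,1]$, Lemma \ref{interior} applies to $H_\nu$ for large $\nu$, with $\eta=3\sigma^{-m/4}\eta_\nu$. So all derivatives of $U_\nu$ are locally bounded, and a subsequence converges smoothly on compact subsets of $\bC^n\times(0,1]$. The limit $U$ satisfies $|U|_4\le3/s$ and $|U|_m(0,1)\ge\frac12$. With $\beta=0$, the right side of \eqref{nondiv} for $H_\nu$ is locally $O(\eta_\nu^2)$. Dividing by $\eta_\nu$, we find $(\partial_s+\Delta^2)U=0$.

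It remains to find the initial value of $U$. By \eqref{scal} and \eqref{three},
\[
|R(H_\nu)|\le C\big(|D^2H_\nu|+|DH_\nu|^2\big)\le C\eta_\nu s^{-\frac12}.
\]
Multiply \eqref{div} by $\psi\in C_c^\infty(\bC^n)$, move both space derivatives onto $\psi$, and integrate from time $0$ to time $s$. For large $\nu$ this gives
\[
\Big|\int U_\nu(s)\,\psi\Big|\le\frac{3\eps_\nu}{\eta_\nu}\|\psi\|_{L^1}+C\sqrt s\,\|D^2\psi\|_{L^1}.
\]
Thus $U$ satisfies \eqref{trace}, and $U(\cdot,1)=0$ by Lemma \ref{zero}. This contradicts $|U|_m(0,1)\ge\frac12$.
\end{proof}

\section{Short time existence and uniqueness for rough initial data}\label{s5}

If $\dd v$ is bounded, then so is the Laplacian of $v$. The $W^{2,p}$ estimate and Sobolev embedding give
\begin{equation}\label{ell}
\|v\|_{C^{1,\gamma}}\le K(\omega,\gamma)\big(\|\dd v\|+\|v\|\big),\qquad0<\gamma<1 .
\end{equation}
In particular, our initial data are $C^1$.

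\begin{lem}\label{approx}
If $\dd u_0\in L^\infty(M)$, there are smooth functions $u_\nu\to u_0$ uniformly with $\limsup_\nu\|\dd u_\nu\|\le\|\dd u_0\|$. If $\dd u_0$ is continuous, then also $\dd u_\nu\to\dd u_0$ uniformly.
\end{lem}

\begin{proof}
Let $\{\theta_a\}$ be a finite partition of unity subordinate to holomorphic charts. Let $u_{a,\nu}$ be the mollification of $u_0$ at scale $1/\nu$ in chart $a$, and set $u_\nu=\sum_a\theta_au_{a,\nu}$. Write $u_\nu-u_0=\sum_a\theta_a(u_{a,\nu}-u_0)$ and apply $\dd$. Since $u_{a,\nu}\to u_0$ in $C^1$, the terms in which $\theta_a$ is differentiated tend to zero. So $\dd u_\nu-\sum_a\theta_a\dd u_{a,\nu}\to0$ uniformly. Each $\dd u_{a,\nu}$ is a mollification of $\dd u_0$, and $\omega$ is continuous, so both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=\eps_0/(2\sqrt n)$ and $T=T(\omega,\eps_0)$. Then $\|\dd u_0\|\le\eps_0/2$, so we may assume $\|\dd u_\nu\|\le\eps_0$ in Lemma \ref{approx}.

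\emph{Existence and i).} By Theorem \ref{uniform}, the flows $\varphi_\nu$ from $u_\nu$ exist on $[0,T]$. Their forms $h_\nu$ satisfy $\|h_\nu\|\le\frac12$ and \eqref{est} with $\eps=\eps_0$. Hence
\[
|\partial_t\varphi_\nu|\le K\big(1+\|\nabla^2h_\nu\|+\|\nabla h_\nu\|^2\big)\le Kt^{-\frac12},
\qquad\text{so}\qquad\|\varphi_\nu(t)-u_\nu\|\le Kt^{\frac12}.
\]
By \eqref{est}, the equation and elliptic estimates for the Laplacian, all derivatives of $\varphi_\nu$ are bounded on compact subsets of $M\times(0,T]$, uniformly in $\nu$. A subsequence converges smoothly on these sets to a solution $\varphi$, with $\|\dd\varphi\|\le\frac12$ and $\|\varphi(t)-u_0\|\le Kt^{1/2}$. By \eqref{ell}, $\varphi(t)$ is bounded in $C^{1,\gamma'}$ for each $\gamma'<1$. Interpolation gives i).

\emph{Proof of ii).} Let $\|\dd u_0\|<\eps\le\eps_0$. For large $\nu$, the flow $\varphi_\nu$ satisfies \eqref{est} with this $\eps$ on $(0,T(\omega,\eps)]$. Let $\nu\to\infty$, then $t\to0$, and then $\eps\to\|\dd u_0\|$.

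\emph{Proof of iii).} Let $0<\eps\le\eps_0$. Choose a term $v$ of the sequence $u_\nu$ with $\|\dd(u_0-v)\|\le\eps/4$, and put $\omega'=\omega_v$. Then $\frac12\omega\le\omega'\le\frac32\omega$. The function $\varphi_\nu-v$ solves the flow with background $\omega'$, and $\|\dd(u_\nu-v)\|_{\omega'}\le\eps$ for large $\nu$. Apply Theorem \ref{uniform} to $\omega'$ and pass to the limit. With $h'=\omega_\varphi-\omega'$ and $\nabla'$ the connection of $\omega'$, we obtain
\[
\limsup_{t\to0^+}\,t^{\frac k4+l}\|\partial_t^l\nabla'^kh'\|_{\omega'}\le C_{k,l}\,\eps\qquad\text{for all }k,l\ge0 .
\]
The difference $\nabla^kh'-\nabla'^kh'$ is a combination of the $\nabla'^jh'$ with $j<k$, with smooth coefficients independent of $t$. It contributes nothing to the limit. So the same bound holds with the connection and norm of $\omega$, up to a factor depending only on $k$.

The form $h-h'=\omega'-\omega$ is smooth and independent of $t$. Hence the bound also holds for $h$ when $k+l>0$. For $k=l=0$, use $\|\dd\varphi(t)-\dd u_0\|\le\|h'(t)\|+\eps/4$. Since $\eps$ is arbitrary, iii) follows.

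\emph{Proof of iv).} Let $\psi$ be another such solution. Apply Proposition \ref{contr}, and join $\varphi(s)$ to $\psi(s)$ by a straight segment. For $0<s<t$,
\[
d(\varphi(t),\psi(t))\le d(\varphi(s),\psi(s))\le\Big(\int_M\omega^n\Big)^{\frac12}\|\varphi(s)-\psi(s)\| .
\]
The right side tends to $0$ as $s\to0$, so $\varphi(t)=\psi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By Lemma \ref{approx} there is a smooth $v$ such that $\omega'=\omega_v$ is K\"ahler and $(1-\delta)\omega'<\omega_{u_0}<(1+\delta)\omega'$. Apply Theorem \ref{main} to $\omega'$ and $u_0-v$, and add $v$ to the solution. Statements i) and iv) do not depend on the background. Statement iii) passes from $\omega'$ to $\omega$ by the comparison of connections made above.
\end{proof}

\end{document}
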